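# A short proof of the corrected QED approximations under scaled admission control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janssen, van Leeuwaarden and Sanders obtained two-term expansions of the delay and rejection probabilities in a many-server queue with scaled admission control. Their proof combines two separate analyses: Euler–Maclaurin summation for the states with a queue, and Jagerman's expansion of the Erlang loss function for the states with idle servers. We show that the second analysis is unnecessary. A product estimate, valid in every state, gives the idle states the same form as the queueing states, and the trapezoidal rule then handles both. The proof is self-contained and uses only calculus.

## 1. The theorem

There are $s$ servers, Poisson arrivals of rate $\lambda$, and exponential service times of mean 1. Put

$$
\varepsilon=\frac1{\sqrt s},\qquad \rho=\frac{\lambda}{s}=1-\gamma\varepsilon .
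$$

A customer who finds a free server is admitted. A customer who finds all servers busy and $n$ customers waiting is admitted with probability $p_s(n)$, where

$$
p_s(0)\cdots p_s(n-1)=f(n\varepsilon)\qquad(n\ge1).
$$

The *profile* $f:[0,\infty)\to[0,1]$ is non-increasing, with $f(0)=1$. This is the global control of [1]. If $(\pi_k)$ is the stationary law of the number of customers, the delay and rejection probabilities are

$$
D_s=\sum_{n\ge0}\pi_{s+n},\qquad D_s^R=\sum_{n\ge0}\pi_{s+n}\bigl(1-p_s(n)\bigr).
$$

Let $\phi$ and $\Phi$ be the standard normal density and distribution function. Define

$$
L(\gamma)=\int_0^\infty e^{-\gamma x}f(x)\,dx,\qquad \gamma_{\min}=\inf\{\gamma:L(\gamma)<\infty\},
$$

and, for $\gamma>\gamma_{\min}$,

$$
M=\tfrac12\gamma^2L'(\gamma)-\tfrac12,\qquad 
g=\frac{\phi(\gamma)}{\Phi(\gamma)},\qquad 
h=-\tfrac13\bigl(\gamma^3+(\gamma^2+2)g\bigr)g .
$$

**Theorem.** *Suppose that $f\in C^2[0,\infty)$, and that $e^{-cx}f'(x)$ and $e^{-cx}f''(x)$ are integrable on $[0,\infty)$ for every $c>\gamma_{\min}$. Let $K\subset(\gamma_{\min},\infty)$ be compact. For all large $s$, the stationary law exists for every $\gamma\in K$. Moreover, uniformly in $\gamma\in K$,*

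$$
D_s=T_1+\frac{T_2}{\sqrt s}+O(s^{-1}),\qquad 
D_s^R=\frac{T_1^R}{\sqrt s}+\frac{T_2^R}{s}+O(s^{-3/2}),
$$

*where*

$$
T_1=\frac{gL}{1+gL},\qquad 
T_2=\frac{(h+g^2)L+g(M+1)}{(1+gL)^2},
$$

$$
T_1^R=\frac{g(1-\gamma L)}{1+gL},\qquad 
T_2^R=\frac{h(1-\gamma L)-\gamma g(\gamma L+M)}{1+gL}-\frac{g(1-\gamma L)(hL+gM)}{(1+gL)^2}.
$$

This is the main result of [1], Theorem 4.3, with the same error terms and the same uniformity. The statement differs in three ways.

* **The hypotheses are weaker.** In [1], $f$ is $C^4$, with integrability and decay conditions on all derivatives up to order four.
* **$T_2^R$ is multiplied out.** This removes the denominator $1-\gamma L$ in [1], which vanishes when $f\equiv1$.
* **A misprint is corrected.** The arXiv version of [1] has $\gamma^2$ in place of $\gamma^3$ in $h$. The source it quotes, [3], has $\gamma^3$, and the proof below confirms this.

## 2. Previous proofs, and what is new

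The proof in [1] has three parts.

1. The states with a queue are treated by Euler–Maclaurin summation (Theorems 4.1 and 4.2, Appendix C).
2. The remaining states are treated by quoting Jagerman's expansion of the Erlang loss function [2, Theorem 14], which is derived from an integral representation.
3. The two expansions are combined through an error-propagation proposition (Appendix D). The calculation for $D_s^R$ is described as "rather involved" and omitted.

Sanders, Borst, Janssen and van Leeuwaarden [4, 5] extend this method to general revenue functions and to higher orders, and they also rely on Jagerman's expansion. Another route to Erlang loss expansions [6] uses an integral transformation and an implicitly defined function related to Lambert's $W$. For the queue without control, Braverman and Dai [7] obtain a diffusion approximation with error of order $1/\lambda$ by Stein's method. The proof in [1] is the simplest earlier proof of the theorem that I know.

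**What is new is the proof, which needs one summation lemma in place of two asymptotic analyses.** Lemma 1 is the trapezoidal rule, the lowest-order case of Euler–Maclaurin summation. On the queueing states it does the job of [1, Theorem 4.1]. Lemma 2 shows that the idle states look like a queue with a Gaussian profile, so Lemma 1 applies to them as well. The proof therefore needs no theorem on the Erlang loss function, no integral representation, no Stirling formula and no error-propagation proposition.

Expanding a summand and then replacing the sum by an integral is Laplace's method for sums. Sedgewick and Flajolet [8, Chapter 4] apply it to Ramanujan's $Q$-function, which is essentially our idle-state sum at $\gamma=0$. That treatment takes logarithms, cuts off the range of summation and estimates the tails separately. Lemma 2 avoids the cutoff by using the product inequality familiar from textbook proofs of the central limit theorem.

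## 3. Two lemmas

**Lemma 1.** *Let $a_0\in[-\infty,\infty)$. Let $\psi\ge0$ be a $C^2$ function on $[0,\infty)$ such that $e^{-cx}\psi^{(j)}(x)$ is integrable for $j=0,1,2$ and all $c>a_0$. Suppose that $\alpha=a+\varepsilon b+O(\varepsilon^2)$, where $a$ stays in a compact subset of $(a_0,\infty)$ and $b$ is bounded. Then, uniformly as $\varepsilon\downarrow0$,*

$$
\varepsilon\sum_{n\ge0}e^{-\alpha n\varepsilon}\psi(n\varepsilon)
=\int_0^\infty(1-\varepsilon bx)\,e^{-ax}\psi(x)\,dx+\frac{\varepsilon}{2}\psi(0)+O(\varepsilon^2).
$$

*Proof.* Put $G(x)=e^{-\alpha x}\psi(x)\ge0$. Two integrations by parts give

$$
\frac\varepsilon2\bigl(G(y)+G(y+\varepsilon)\bigr)-\int_y^{y+\varepsilon}G
=\frac12\int_0^\varepsilon t(\varepsilon-t)\,G''(y+t)\,dt .
$$

Summing over $y=0,\varepsilon,2\varepsilon,\dots$ yields

$$
\Bigl|\,\varepsilon\sum_{n\ge0}G(n\varepsilon)-\frac\varepsilon2\psi(0)-\int_0^\infty G\,\Bigr|
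\le\frac{\varepsilon^2}{8}\int_0^\infty|G''| .
$$

For small $\varepsilon$, $\alpha$ stays in a compact subinterval of $(a_0,\infty)$. Hence $G''=e^{-\alpha x}(\psi''-2\alpha\psi'+\alpha^2\psi)$ is bounded in $L^1$. Finally, $\int_0^\infty G$ is the Laplace transform of $\psi$ at $\alpha$. This transform is smooth on $(a_0,\infty)$, and its first-order Taylor expansion at $a$ gives the stated integral, with error $O(\varepsilon^2)$. ∎

**Lemma 2.** *For all integers $s\ge1$ and $n\ge0$, with $\varepsilon=s^{-1/2}$ and $x=n\varepsilon$,*

$$
P_n:=\prod_{j=0}^{n-1}\Bigl(1-\frac js\Bigr)_+
=e^{(\varepsilon x-x^2)/2}\Bigl(1-\frac{\varepsilon x^3}{6}+O\bigl(\varepsilon^2(x^2+x^6)\bigr)\Bigr).
$$

*Here $u_+=\max(u,0)$, and the implied constant is absolute.*

*Proof.* For $u\ge0$, both $(1-u)_+e^u$ and $e^{-u^2/2}$ lie in $[0,1]$. They differ by $O(u^3)$: this follows from Taylor's formula for $u\le1$, and is trivial for $u\ge1$. For $u_j=j/s$ we have

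$$
\sum_{j<n}u_j=\frac{x^2-\varepsilon x}{2},\qquad
\sum_{j<n}u_j^2=\frac{\varepsilon x^3}{3}+O(\varepsilon^2x^2),\qquad
\sum_{j<n}u_j^3\le\varepsilon^2x^4 .
$$

Numbers $a_j,b_j\in[0,1]$ satisfy $|\prod a_j-\prod b_j|\le\sum|a_j-b_j|$, as one sees by replacing one factor at a time. Therefore

$$
e^{(x^2-\varepsilon x)/2}P_n
=\prod_{j<n}(1-u_j)_+e^{u_j}
=\exp\Bigl(-\frac12\sum_{j<n}u_j^2\Bigr)+O(\varepsilon^2x^4).
$$

On $t\ge0$, the function $e^{-t}$ is 1-Lipschitz and equals $1-t+O(t^2)$. So the right side is $1-\varepsilon x^3/6+O(\varepsilon^2(x^2+x^4+x^6))$. Since $x^4\le x^2+x^6$, the lemma follows. ∎

## 4. Proof of the theorem

All estimates are uniform in $\gamma\in K$, and $s$ is large. The balance equations give

$$
\frac{\pi_{s+n}}{\pi_s}=\rho^nf(n\varepsilon)\quad(n\ge0),\qquad 
\frac{\pi_{s-n}}{\pi_s}=\rho^{-n}P_n\quad(0\le n\le s).
$$

Since $P_n=0$ for $n>s$, these weights add up to $(I+Q)/\varepsilon$, where

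$$
Q=\varepsilon\sum_{n\ge1}\rho^nf(n\varepsilon),\qquad 
I=\varepsilon\sum_{n\ge0}\rho^{-n}P_n .
$$

Write $\rho=e^{-\beta\varepsilon}$, so that $\beta=\gamma+\varepsilon\gamma^2/2+O(\varepsilon^2)$.

**Step 1: the queueing states.** Apply Lemma 1 with $\psi=f$, $a_0=\gamma_{\min}$ and $\alpha=\beta$. Subtracting the term $n=0$, which equals $\varepsilon$, gives

$$
Q=L+\varepsilon M+O(\varepsilon^2). \tag{1}
$$

In particular, the weights are summable. So the stationary law exists, and $\pi_s=\varepsilon/(I+Q)$.

**Step 2: the idle states.** By Lemma 2, for every $n\ge0$ and $x=n\varepsilon$,

$$
\rho^{-n}P_n=e^{(\beta+\varepsilon/2)x}\,e^{-x^2/2}\Bigl(1-\frac{\varepsilon x^3}{6}+O\bigl(\varepsilon^2(x^2+x^6)\bigr)\Bigr).
$$

Apply Lemma 1 to $\psi(x)=x^ke^{-x^2/2}$ with $a_0=-\infty$ and $\alpha=-\beta-\varepsilon/2$, so that $a=-\gamma$ and $b=-(\gamma^2+1)/2$. The cases $k=2,6$ show that the error term contributes $O(\varepsilon^2)$ to $I$. With $E(x)=e^{\gamma x-x^2/2}$, the cases $k=0,3$ then give

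$$
I=\int_0^\infty E(x)\,dx+\frac\varepsilon2+\frac\varepsilon6\int_0^\infty\bigl(3(\gamma^2+1)x-x^3\bigr)E(x)\,dx+O(\varepsilon^2).
$$

The first integral is $1/g$, by completing the square. The second is $2\gamma^3/g+2\gamma^2+1$, because

$$
\bigl(3(\gamma^2+1)x-x^3\bigr)E=2\gamma^3E+\frac{d}{dx}\Bigl[(x^2+\gamma x-2\gamma^2-1)E\Bigr].
$$

Thus

$$
I=\frac1g+\frac\varepsilon3\Bigl(\frac{\gamma^3}{g}+\gamma^2+2\Bigr)+O(\varepsilon^2)
=\frac1g-\frac{\varepsilon h}{g^2}+O(\varepsilon^2).
$$

Since $g$ is continuous and positive on $K$, it follows that

$$
J:=1/I=g+\varepsilon h+O(\varepsilon^2). \tag{2}
$$

**Step 3: division.** We have $D_s=(\varepsilon+Q)/(I+Q)$. The balance equation $\pi_{s+n}p_s(n)=\pi_{s+n+1}/\rho$ gives $D_s^R=(\varepsilon+Q-Q/\rho)/(I+Q)$. Since $1-1/\rho=-\gamma\varepsilon/\rho$, these identities become

$$
1-D_s=\frac{1-\varepsilon J}{1+JQ},\qquad 
\frac{D_s^R}{\varepsilon}=\frac{J\,(1-\gamma Q/\rho)}{1+JQ}.
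$$

The functions $g,h,L,M$ are bounded on $K$, and $1+gL\ge1$. So (1), (2) and $1/\rho=1+\gamma\varepsilon+O(\varepsilon^2)$ give

$$
\begin{aligned}
\frac1{1+JQ}&=\frac1{1+gL}-\varepsilon\,\frac{hL+gM}{(1+gL)^2}+O(\varepsilon^2),\\[2pt]
1-\varepsilon J&=1-\varepsilon g+O(\varepsilon^2),\\[2pt]
J\,(1-\gamma Q/\rho)&=g(1-\gamma L)+\varepsilon\bigl(h(1-\gamma L)-\gamma g(\gamma L+M)\bigr)+O(\varepsilon^2).
\end{aligned}
$$

Multiplying the first line by the second gives $1-D_s=1-T_1-\varepsilon T_2+O(\varepsilon^2)$. Multiplying the first line by the third gives $D_s^R/\varepsilon=T_1^R+\varepsilon T_2^R+O(\varepsilon^2)$. This proves the theorem. ∎

**Remark.** The Erlang loss probability equals $\varepsilon J$. So (2) is exactly the two-term Jagerman expansion that [1] quotes, obtained here along the way.

## References

These are cited for credit and comparison. The proof uses none of their results.

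1. A. J. E. M. Janssen, J. S. H. van Leeuwaarden and J. Sanders, *Scaled control in the QED regime*, arXiv:1307.1361 (2013).
2. D. L. Jagerman, *Some properties of the Erlang loss function*, Bell System Technical Journal 53 (1974), 525–551.
3. A. J. E. M. Janssen and J. S. H. van Leeuwaarden, *Staffing many-server systems with admission control and retrials*, arXiv:1302.3006 (2013).
4. J. Sanders, S. C. Borst, A. J. E. M. Janssen and J. S. H. van Leeuwaarden, *Optimal admission control for many-server systems with QED-driven revenues*, arXiv:1411.2808 (2014).
5. J. Sanders, S. C. Borst, A. J. E. M. Janssen and J. S. H. van Leeuwaarden, *Optimality gaps in asymptotic dimensioning of many-server systems*, arXiv:1511.01798 (2015).
6. A. J. E. M. Janssen, J. S. H. van Leeuwaarden and B. Zwart, *Gaussian expansions and bounds for the Poisson distribution applied to the Erlang B formula*, Advances in Applied Probability 40 (2008), 122–143.
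7. A. Braverman and J. G. Dai, *High order steady-state diffusion approximation of the Erlang-C system*, arXiv:1602.02866 (2016).
8. R. Sedgewick and P. Flajolet, *An Introduction to the Analysis of Algorithms*, 2nd ed., Addison-Wesley, 2013.
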